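\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\pa}{\mathbf{a}}
\newcommand{\pb}{\mathbf{b}}
\newcommand{\pc}{\mathbf{c}}
\newcommand{\ps}{\mathbf{s}}
\newcommand{\pmu}{\mathbf{m}}
\newcommand{\pg}{\mathbf{g}}
\newcommand{\ph}{\mathbf{h}}
\renewcommand{\emptyset}{\varnothing}
\renewcommand{\subset}{\subseteq}

\title[Complete Morse relations]{Complete Morse relations for combinatorial multivector fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
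\subjclass[2020]{Primary 37B30; Secondary 37B35, 57Q70, 55U15, 05B35, 03D35}
\keywords{combinatorial multivector field, Morse decomposition, Conley-Morse graph, Morse inequalities, Hilbert's tenth problem}

\begin{document}

\begin{abstract}
The Morse equation for a combinatorial multivector field ignores the order of the Morse sets. We split it into one equation for each Morse set, coupled along the Conley-Morse graph, and derive explicit inequalities which bound its error term from above. For field coefficients we prove that these relations are complete: every labelled poset which satisfies them is a Conley-Morse graph. We also find the complete relations for torsion-free integral Conley indices and for fields on simplicial complexes. For arbitrary integral Conley indices no effective complete list exists. Realizability is then undecidable, even if every index is $\ZZ$, $\ZZ/2$ or $\ZZ/3$ in a single degree and the phase space is a sphere.
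\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

R.~Forman proved Morse inequalities for combinatorial vector fields, first in the acyclic case \cite{Fo98a} and then in the presence of closed orbits \cite{Fo98b}. M.~Mrozek \cite{Mr} replaced vectors by multivectors and carried the basic notions of Conley theory \cite{Co} over to this setting. The main theorem of \cite{Mr} is a counterpart of the Morse equation of Conley and Zehnder \cite{CZ}. It states that a Morse decomposition $\{M_r\}_{r\in P}$ of a Lefschetz complex $X$ satisfies
\begin{equation}
\label{eq:morse}
  \sum_{r\in P}p_{M_r}(t)=p_X(t)+(1+t)q(t),
\end{equation}
where $p_{M_r}$ and $p_X$ are Poincar\'e polynomials and $q$ has non-negative coefficients.

Lipi\'nski, Kubica, Mrozek and Wanner \cite{LKMW} extended \eqref{eq:morse} to multivectors with several maximal cells and to finite topological spaces. Mrozek and Wanner \cite{MW} constructed connection matrices for multivector fields with field coefficients, building on \cite{Fr,RS,HMS}. Further results on connection matrices may be found in \cite{SV,TYP}, and the relation of multivector fields to flows is developed in \cite{TW}. A connection matrix carries more information than \eqref{eq:morse}. However, these works start from a given dynamical system or filtered complex. They do not determine which Conley-Morse graphs can occur on a space with given homology.

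In this paper we answer that question, and thereby find the optimal form of the Morse equation. The answer depends on torsion. If the Conley indices are free, in particular over a field, we give an explicit list of linear inequalities which is both necessary and sufficient. We do so for Lefschetz complexes and, with additional inequalities, for simplicial complexes. If the Conley indices may contain torsion of orders two and three, we show that the question is algorithmically undecidable.

Several ingredients come from earlier work. The necessity of our inequalities follows by combining the standard reduction of a filtered complex \cite{RS,HMS,MW,Sk,TYP} with a matching argument of Stanley \cite{St} and Duval \cite{Du}. The inequalities which involve the torsion of $H(X)$ are Pitcher's \cite{Pi}. Sufficiency rests on Rado's theorem \cite{Ra}. In a related spirit, Bertolim, Mello and de Rezende \cite{BMR} used network flows to study the Betti numbers allowed by the classical Morse inequalities. The undecidability proof uses von Staudt's constructions of sums and products. It also borrows from Dougherty, Freiling and Zeger \cite{DFZ} the idea of expressing polynomial equations by linear network codes. What we add there is a way to enforce such a code by torsion in Conley indices, and a device which makes the unknowns integral. Because of this device we need only Matiyasevich's theorem \cite{Ma}, and not its recently announced analogue over $\QQ$ \cite{OA}.

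Section~\ref{sec:main} states the results and Section~\ref{sec:examples} illustrates them. Definitions are recalled in Section~\ref{sec:preli}. Section~\ref{sec:models} reduces the realization problem to algebra. Section~\ref{sec:relations} establishes the Morse relations and their completeness, and Section~\ref{sec:simplicial} treats simplicial complexes. Undecidability is proved in Section~\ref{sec:torsion}. Section~\ref{sec:extensions} extends the results to finite topological spaces, and Section~\ref{sec:conclu} lists the questions left open.

\section{Main results}
\label{sec:main}

This section contains the statements of the four theorems of the paper. The dynamical notions which they use are recalled in Section~\ref{sec:preli}.

\subsection{Morse data.}
The coefficient ring $R$ is a principal ideal domain. All graded modules are finitely generated and vanish in negative degrees. We write $A[k]$ for the module $A$ placed in degree $k$.

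A \emph{Morse datum} $\cD=(P,(G^r)_{r\in P},G)$ consists of a non-empty finite poset $P$, graded modules $G^r$ called \emph{labels}, and a graded module $G$. It is \emph{realizable on} a Lefschetz complex $X$ if $H(X)\cong G$ and some multivector field on $X$ has a Morse decomposition $\{M_r\}_{r\in P}$ whose flow order is the order of $P$ and whose Conley indices are $H(M_r)\cong G^r$. In other words, the labelled poset is the Conley-Morse graph. The datum is \emph{realizable} if it is realizable on some $X$.

For $r\in P$ and $W\subset P$ put
\[
 c_k(r):=\operatorname{rank}G^r_k,\quad c_k(W):=\sum_{r\in W}c_k(r),\quad
 m_k:=c_k(P),\quad b_k:=\operatorname{rank}G_k,
\]
and let $p_r(t):=\sum_k c_k(r)t^k$ and $p(t):=\sum_k b_kt^k$. Define integers $q_k$ by $q_{-1}:=0$ and
\begin{equation}
\label{eq:qk}
  m_k=b_k+q_{k-1}+q_k\qquad(k\geq 0).
\end{equation}
Equation \eqref{eq:morse} says precisely that all $q_k$ are non-negative. They then vanish for large $k$ and are the coefficients of $q$.

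\subsection{Morse equation along the Conley-Morse graph.}
A sequence $(W_i,\ldots,W_j)$ of subsets of $P$, with $0\leq i\leq j$, is a \emph{cover} if
\[
  i\leq k<j\ \text{ and }\ s<r\quad\Longrightarrow\quad s\in W_k\ \text{ or }\ r\in W_{k+1}.
\]

\begin{thm}
\label{thm:necessary}
For every realizable Morse datum there are polynomials $h_r$ for $r\in P$ and $q_{s,r}$ for $s<r$, with non-negative integer coefficients, such that
\begin{equation}
\label{eq:resolved}
  p_r=h_r+t\sum_{s<r}q_{s,r}+\sum_{u>r}q_{r,u}\quad(r\in P),\qquad \sum_{r\in P}h_r=p.
\end{equation}
Moreover, every cover $(W_i,\ldots,W_j)$ satisfies
\begin{equation}
\label{eq:cover}
  \sum_{k=i}^{j-1}q_k\leq\sum_{k=i}^{j}c_k(W_k).
\end{equation}
\end{thm}

Summing \eqref{eq:resolved} over $r$ gives \eqref{eq:morse} with $q=\sum_{s<r}q_{s,r}$. The strong Morse inequalities bound the numbers $q_k$ from below, whereas the \emph{cover inequalities} \eqref{eq:cover} bound them from above.

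\subsection{Completeness.}
Let $\theta_k$ be the minimal number of generators of the torsion submodule of $G_k$.

\begin{thm}
\label{thm:complete}
If all labels $G^r$ are free, then the following are equivalent:
\begin{itemize}
\item[(i)] $\cD$ is realizable,
\item[(ii)] $q_k\geq\theta_k$ for all $k$, and \eqref{eq:resolved} has a solution in polynomials with non-negative integer coefficients,
\item[(iii)] $q_k\geq\theta_k$ for all $k$, and all cover inequalities hold.
\end{itemize}
The realization may be chosen so that each $M_r$ with $G^r\neq0$ is a single critical multivector with a unique maximal cell.
\end{thm}

Over a field the hypothesis is void and $\theta_k=0$. Hence the strong Morse inequalities and the cover inequalities are all the relations there are.

On simplicial complexes further constraints appear in low degrees. Let $E_k$ be a set with a map $\pi:E_k\to P$ which has $c_k(r)$ elements over each $r$. For $U\subset P$ let $\Gamma(U)$ be the graph on $E_0$ in which distinct $y,y'$ are adjacent if $\pi(y)<r$ and $\pi(y')<r$ for some $r\in U$. Let $\gamma(U)$ be its number of components.

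\begin{thm}
\label{thm:simplicial}
Let $R$ be a field or $\ZZ$, and let all labels be free. Then $\cD$ is realizable on a simplicial complex if and only if condition {\rm(iii)} of Theorem~\ref{thm:complete} holds, $G_0$ is free, $c_0(r)\geq1$ for every minimal $r$, and every cover $(W_1,\ldots,W_j)$ satisfies
\begin{equation}
\label{eq:simplicial}
  \gamma(P\setminus W_1)+\sum_{k=1}^{j-1}q_k\leq b_0+\sum_{k=1}^{j}c_k(W_k).
\end{equation}
\end{thm}

\subsection{Torsion.}
One would like to remove the freeness assumption from these two theorems. This is impossible.

\begin{thm}
\label{thm:undecidable}
Let $R=\ZZ$.
\begin{itemize}
\item[(i)] No algorithm decides whether a Morse datum is realizable. This remains true if $G=0$, every chain in $P$ has at most three elements, and every label is one of
\[
  \ZZ[0],\quad \ZZ[1],\quad \ZZ[2],\quad (\ZZ/2)[1],\quad (\ZZ/3)[1].
\]
\item[(ii)] Fix $D\geq9$. No algorithm decides whether a labelled poset is the Conley-Morse graph of a Morse decomposition on some triangulation of the sphere $S^D$. This remains true if every label is $\ZZ$, $\ZZ/2$ or $\ZZ/3$ in a single degree.
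\end{itemize}
\end{thm}

\begin{cor}
\label{cor:nolist}
Let $R=\ZZ$. Consider an algorithmically generated sequence of tests, each of which is decidable and is passed by all realizable Morse data. Then some non-realizable datum passes all the tests.
\end{cor}

\section{Examples}
\label{sec:examples}

The three examples below show why the partial order, long covers and torsion all matter.

\subsection{An obstruction invisible in every linear order.}
Let $P$ have six elements and the order generated by
\[
  a_0<a_1<a_2,\qquad a_1'<a_2'<a_3',\qquad a_1<a_2'.
\]
Give an element with subscript $k$ the label $R[k]$, and let $G=0$. Equation \eqref{eq:morse} holds with $q=1+t+t^2$. The complements of $\{a_0\}$, $\{a_1'\}$, $\{a_2\}$, $\{a_3'\}$ form a cover $(W_0,\ldots,W_3)$, and for it \eqref{eq:cover} reads $3\leq2$. Thus the datum is not realizable.

Now replace the order by any linear extension. If $a_0<a_1'$, then the pairs $(a_0,a_1')$, $(a_1,a_2)$, $(a_2',a_3')$ give a solution of \eqref{eq:resolved}. Otherwise the pairs $(a_0,a_1)$, $(a_1',a_2)$, $(a_2',a_3')$ do. By Theorem~\ref{thm:complete} every linear extension is realizable. So the obstruction cannot be found from a single chain of attractors, which is the tool used in \cite{Mr} to prove \eqref{eq:morse}.

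\subsection{Long covers.}
Let $n\geq2$ and let $P$ be the disjoint union of $n$ chains of three elements. Label the $j$th chain, from bottom to top, by $R[j-1]$, $R[j]$, $R[j+1]$. Let $G$ be free with $p=\sum_{k=2}^{n-1}t^k$. Then $q=1+t+\cdots+t^n$. Each chain can supply only one of these $n+1$ monomials in \eqref{eq:resolved}, so the datum is not realizable. On the other hand, the chains can supply any $n$ of them. Hence every cover inequality which omits one of $q_0,\ldots,q_n$ holds. Consequently, no bound on the length of the covers can be imposed in Theorem~\ref{thm:complete}.

\subsection{A datum realizable at every prime but not over $\ZZ$.}
For $i=1,2$ take elements
\[
  w_i<\sigma_i<u_i,\qquad w_i<\tau_i<v_i,\qquad \tau_i<x_i,\qquad \sigma_{3-i}<x_i.
\]
Label $w_i$ by $\ZZ[0]$, both $\sigma_i$ and $\tau_i$ by $\ZZ[1]$, $x_i$ by $\ZZ[2]$, $u_i$ by $(\ZZ/2)[1]$ and $v_i$ by $(\ZZ/3)[1]$. Let $G=0$. After localization at a prime $\ell\neq3$ the datum is realized, via Proposition~\ref{prop:model}, by the acyclic complex
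\[
  dx_i=\tau_i,\quad d\tau_i=0,\quad d\sigma_i=2w_i,\quad du_i^+=2u_i^-+\sigma_i,\quad du_i^-=-w_i.
\]
The case $\ell=3$ is symmetric. Over $\ZZ$, however, Lemma~\ref{lem:network} shows that $\tau_1$ must occur in $dx_1$ and that $d\tau_1$ must be a non-zero multiple of $w_1$. Since $d\sigma_2$ is a multiple of $w_2$, this contradicts $d^2x_1=0$. This interplay of two primes is the source of Theorem~\ref{thm:undecidable}.

\section{Preliminaries}
\label{sec:preli}

Here we fix the terminology and quote two classical theorems.

\subsection{Lefschetz complexes.}
A \emph{Lefschetz complex} is a finite homogeneous basis $X$ of a free chain complex $(C(X),d)$ over $R$ concentrated in non-negative degrees. Its elements are \emph{cells}. We write $dx=\sum_yd_{yx}y$. The relation $d_{yx}\neq0$ generates a partial order, in which $y$ is a \emph{face} of $x$. The set of all faces of the cells of $A\subset X$, these cells included, is denoted $\cl A$. A set $A$ is \emph{proper} if it is convex in the face order. The coefficients $d_{yx}$ with $x,y\in A$ then define a chain complex $C(A)$, with homology $H(A)$. We regard a finite simplicial complex as the Lefschetz complex of all its simplices.

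\subsection{Multivector fields and Morse decompositions.}
A \emph{multivector field} $\cV$ is a partition of $X$ into non-empty proper sets, called \emph{multivectors}. In \cite{Mr} each multivector must also have a unique maximal cell; in \cite{LKMW,MW} this is not required. We prove all necessary conditions without this requirement, and all our realizations satisfy it. So the theorems hold for either definition.

A multivector $V$ is \emph{critical} if $H(V)\neq0$ and \emph{regular} otherwise. Draw an arrow $V\to V'$ if $V\neq V'$ and $V'\cap\cl V\neq\emptyset$, and draw a loop at each critical multivector. A \emph{walk} is a bi-infinite sequence of multivectors which follows the arrows and loops. The walks are exactly the sequences of multivectors visited by the full solutions of \cite{Mr}, or by the essential solutions of \cite{MW}, once repetitions of regular multivectors are deleted. In terms of walks the notions of those papers read as follows.

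An \emph{isolated invariant set} is a proper union $S$ of multivectors, each of which lies on a walk contained in $S$. Its \emph{Conley index} is $H(S)$. A \emph{Morse decomposition} is a family $\{M_r\}_{r\in P}$ of disjoint non-empty isolated invariant sets, indexed by a poset, with the following property. Every walk either stays in one $M_r$, or has a negative tail in $M_r$ and a positive tail in $M_s$ for some $s<r$. The \emph{flow order} is the smallest partial order on $P$ with this property.

\subsection{Two classical theorems.}
The rank function of a matroid is denoted by $\rk$.

\begin{thm}[Rado \cite{Ra}]
\label{thm:rado}
Let $(N(x))_{x\in L}$ be a finite family of subsets of a finite matroid. It has distinct representatives which form an independent set if and only if $\rk\bigcup_{x\in U}N(x)\geq|U|$ for all $U\subset L$.
\end{thm}

\begin{thm}[Davis, Putnam, Robinson, Matiyasevich \cite{Ma}]
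\label{thm:h10}
No algorithm decides whether a given polynomial in several variables with integer coefficients has an integer zero.
\end{thm}

\section{Algebraic models}
\label{sec:models}

We now show that a Morse datum is realizable exactly when a certain filtered chain complex exists.

\subsection{Filtered complexes.}
Let $Q$ be a finite poset. A \emph{$Q$-filtered complex} is a free chain complex $C$ in non-negative degrees with a finite homogeneous basis $B$ and a map $\pi:B\to Q$ such that $d_{yx}\neq0$ implies $\pi(y)\leq\pi(x)$. We call $\pi(x)$ the \emph{grade} of $x$. The basis elements of grade $r$, with the coefficients between them, form a chain complex $C^r$, the \emph{block} of $r$.

We call $C$ \emph{reduced} if the basis of every block splits it into single generators and pairs $x^+,x^-$ with $dx^+=ax^-$, where the coefficients $a$ are the invariant factors of the torsion of $H(C^r)$. Thus a reduced block with free homology has zero differential. Over $\ZZ$, a reduced block with homology $(\ZZ/\ell)[k]$ consists of one pair with $dx^+=\ell x^-$, in degrees $k+1$ and $k$.

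The next lemma is the usual Gaussian elimination (compare \cite{Sk,HMS,TYP}).

\begin{lem}
\label{lem:reduction}
For every $Q$-filtered complex there is a reduced one with the same homology and the same homology of each block.
\end{lem}
\begin{proof}
By the Smith normal form, each block has a basis which splits it into single generators and pairs whose coefficients are $1$ or the invariant factors. Passing to these bases preserves the filtration. Suppose $a,b$ is a pair with coefficient $d_{ba}=1$ in the block of $r$. Then $a$ and $da$ span an acyclic subcomplex. The quotient has the basis $B\setminus\{a,b\}$ and the coefficients $d_{yx}-d_{ya}d_{bx}$. If $d_{ya}d_{bx}\neq0$, then $\pi(y)<r<\pi(x)$. Hence the quotient is $Q$-filtered, and the only change in the blocks is the removal of $a,b$. We repeat this for all such pairs.
\end{proof}

\subsection{Models and realizations.}
A \emph{model} of $\cD$ is a $P$-filtered complex $C$ with $H(C)\cong G$ and $H(C^r)\cong G^r$ for all $r$. A map $\pi:X\to P$ on a Lefschetz complex is a \emph{grading} if it preserves order, is surjective, and for all $s<r$ some cell of grade $r$ has a face of grade $s$.

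\begin{lem}
\label{lem:grading}
Let $\pi:X\to P$ be a grading. Let $\cV$ consist of critical multivectors, each contained in a fibre of $\pi$. Then the fibres form a Morse decomposition whose flow order is the order of $P$. This applies in particular when $\cV$ consists of all singletons.
\end{lem}
\begin{proof}
The fibres are proper because $\pi$ preserves order. They are isolated invariant sets because every multivector carries a loop. The grade does not increase along a walk, so the fibres form a Morse decomposition. For $s<r$ there is an arrow from the fibre of $r$ to the fibre of $s$, and the loops at its ends extend it to a walk. Hence the flow order is the order of $P$.
\end{proof}

\begin{prop}
\label{prop:model}
A Morse datum is realizable if and only if it has a model, and then it has a reduced model. The realization may be chosen so that each $M_r$ with $G^r\neq0$ is a single critical multivector with a unique maximal cell.
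\end{prop}
\begin{proof}
Assume the datum is realized on $X$. As in \cite{MW}, let $Q$ be the partition of $X$ into the Morse sets and the remaining multivectors. Join one member of $Q$ to a different one if there is an arrow between multivectors contained in them.

A loop or a cycle among the remaining multivectors would give a walk without a tail in a Morse set. So these multivectors are regular and form no cycle. Next, consider a path of positive length in $Q$ from $M_r$ to $M_s$ with no Morse set in between. By invariance it extends to a walk with a negative tail in $M_r$ and a positive tail in $M_s$. This walk does not stay in one Morse set, hence $s<r$. It follows that $Q$ has no cycles, and that reachability is a partial order on $Q$ whose restriction to $P$ is contained in the flow order.

The complex $C(X)$ is $Q$-filtered, and the block of $A\in Q$ is $C(A)$. Lemma~\ref{lem:reduction} removes the acyclic blocks of the remaining multivectors entirely. What is left is a reduced model.

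Conversely, let $C$ be a model with basis $B$. After adding acyclic pairs we may assume that $\pi:B\to P$ is surjective. Let $n$ exceed all degrees in $B$. For each $r$ add a direct summand with generators $e_{r,k}$ for $1\leq k\leq n$ and $f_{r,k}$ for $0\leq k<n$, of degree $k$ and grade $r$. With the convention $e_{r,0}=0$ put
\[
  de_{r,k+1}=f_{r,k}-e_{r,k},\qquad df_{r,k}=de_{r,k}.
\]
This summand is acyclic. Let $\beta_{r,k}$ be the sum of all $b\in B$ of degree $k$ with $\pi(b)\leq r$, and replace the basis element $f_{r,k}$ by $f'_{r,k}:=f_{r,k}-\beta_{r,k}$. Call the new basis $X$. The span of the basis elements over any lower set of $P$ is unchanged, so we still have a model. Now
\[
  de_{r,k+1}=f'_{r,k}-e_{r,k}+\beta_{r,k}.
\]
Hence all cells of grade $r$, and all $b\in B$ with $\pi(b)\leq r$, are faces of $e_{r,n}$. Thus $\pi$ is a grading of $X$ and every fibre has a unique maximal cell. Take the fibres with $G^r\neq0$ as multivectors, split the other fibres into singletons, and apply Lemma~\ref{lem:grading}.
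\end{proof}

\section{Morse relations and their completeness}
\label{sec:relations}

This section is devoted to Theorems~\ref{thm:necessary} and~\ref{thm:complete}. Both are obtained by translating the Morse relations into a matching problem.

\subsection{Pairings.}
Recall the sets $E_k$ from Section~\ref{sec:main}. A \emph{$k$-pair} is a pair $(y,x)\in E_k\times E_{k+1}$ with $\pi(y)<\pi(x)$. A \emph{pairing} is a family of mutually disjoint pairs which contains exactly $q_k$ $k$-pairs for every $k\geq0$.

\begin{lem}
\label{lem:pairing}
A pairing exists if and only if \eqref{eq:resolved} has a solution in polynomials with non-negative integer coefficients. In that case all cover inequalities hold.
\end{lem}
\begin{proof}
Given a pairing, let the coefficient of $t^k$ in $q_{s,r}$ count the $k$-pairs with grades $s,r$. Let the coefficient of $t^k$ in $h_r$ count the unpaired elements of $E_k$ of grade $r$. By \eqref{eq:qk} the set $E_k$ has $b_k$ unpaired elements, so \eqref{eq:resolved} holds. Conversely, a solution of \eqref{eq:resolved} prescribes how to split the elements of each grade into pairs and unpaired elements. Summation over $r$ shows that there are $q_k$ $k$-pairs.

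Let $(W_i,\ldots,W_j)$ be a cover. Every $k$-pair with $i\leq k<j$ contains an element of $E_k$ over $W_k$ or an element of $E_{k+1}$ over $W_{k+1}$. Since the pairs are disjoint, \eqref{eq:cover} follows.
\end{proof}

The following argument goes back to \cite{St,Du}.

\begin{lem}
\label{lem:stanley}
Let $C$ be a chain complex over a field with finite bases $E_k$ of $C_k$. Choose $S_k\subset E_k$ so that $d$ maps $S_k$ bijectively onto a basis of $dC_k$. Then there are injections $\mu:S_{k+1}\to E_k\setminus S_k$ with $d_{\mu(x)x}\neq0$.
\end{lem}
\begin{proof}
No non-zero cycle lies in the span of $S_k$. Hence the projection which forgets the coordinates in $S_k$ is injective on $dC_{k+1}$. So the submatrix of $d$ with rows $E_k\setminus S_k$ and columns $S_{k+1}$ has independent columns. A non-zero term in the expansion of a non-zero maximal minor gives $\mu$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:necessary}]
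Take a model, tensor it with the field of fractions of $R$, and reduce it by Lemma~\ref{lem:reduction}. The blocks now have zero differential. So we may identify the basis in degree $k$ with $E_k$, and $d_{yx}\neq0$ implies $\pi(y)<\pi(x)$. By \eqref{eq:qk} and induction, $d:C_{k+1}\to C_k$ has rank $q_k$. The pairs $(\mu(x),x)$ from Lemma~\ref{lem:stanley} therefore form a pairing, and Lemma~\ref{lem:pairing} applies.
\end{proof}

\subsection{From inequalities to pairings.}
In the next lemma the role of $E_0$ is taken by an arbitrary matroid. This lets us treat Lefschetz and simplicial complexes together.

\begin{lem}
\label{lem:converse}
Let $Y$ be a finite matroid with subsets $Y(r)$ for $r\in P$, and put $Y(U):=\bigcup_{r\in U}Y(r)$. Assume that all $q_k$ are non-negative, that \eqref{eq:cover} holds whenever $i\geq1$, and that every cover $(W_1,\ldots,W_j)$ satisfies
\begin{equation}
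\label{eq:matroid}
  \sum_{k=0}^{j-1}q_k\leq\rk Y(P\setminus W_1)+\sum_{k=1}^jc_k(W_k).
\end{equation}
Then there is a family of disjoint pairs, with exactly $q_k$ $k$-pairs for every $k\geq1$, and a set $S\subset E_1$ of $q_0$ elements outside these pairs, such that the sets $Y(\pi(x))$, $x\in S$, have distinct independent representatives.
\end{lem}
\begin{proof}
For $k\geq1$ let $D_k$ be a new set with $b_k$ elements. With $k$ running over the positive integers put
\[
  L:=\bigcup_{k\text{ odd}}E_k\cup\bigcup_{k\text{ even}}D_k,\qquad
  L':=\bigcup_{k\text{ even}}E_k\cup\bigcup_{k\text{ odd}}D_k .
\]
By \eqref{eq:qk} we have $|L|=|L'|+q_0$. Give $L'\cup Y$ the direct sum of the free matroid on $L'$ and the matroid on $Y$ with rank function $\min(q_0,\rk)$.

For $x\in D_k$ with $k$ even let $N(x):=E_k$. For $x\in E_k$ with $k$ odd let $N(x)$ consist of $D_k$, of the elements of $L'$ which form a $k$-pair or a $(k-1)$-pair with $x$, and, if $k=1$, of $Y(\pi(x))$.

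Suppose this family has distinct independent representatives. At most $q_0$ of them lie in $Y$. Hence exactly $q_0$ do, and all of $L'$ is used. Let $S$ be the set of elements represented in $Y$. Let $n_0:=q_0$, and for $k\geq1$ let $n_k$ be the number of $k$-pairs formed by an element and its representative. For $k\geq 1$ exactly $b_k$ elements of $E_k$ are matched with $D_k$, so $n_{k-1}+n_k=m_k-b_k$. Therefore $n_k=q_k$, as required.

It remains to check the condition of Theorem~\ref{thm:rado}. Fix $U\subset L$ and let $N:=\bigcup_{x\in U}N(x)$. For odd $k$ put $U_k:=\pi(U\cap E_k)$ and $W_k:=P\setminus U_k$. For even $k\geq2$ let $W_k$ consist of the elements strictly below some element of $U_{k+1}$ or strictly above some element of $U_{k-1}$. Every finite segment of $(W_1,W_2,\ldots)$ is a cover. Put
\[
  w_0:=\rk Y(U_1),\qquad w_k:=c_k(W_k)\quad(k\geq1).
\]
The rank of $N$ minus $|U|$ equals $\sum_{k\geq0}\delta_k$, where $\delta_0:=\min(q_0,w_0)$ and
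\[
  \delta_k:=|N\cap(E_k\cup D_k)|-|U\cap(E_k\cup D_k)|\qquad(k\geq1).
\]
Call an odd $k$ \emph{active} if $U_k\neq\emptyset$, an even $k\geq2$ \emph{active} if $U\cap D_k=\emptyset$, and $0$ \emph{active} if $w_0<q_0$. From the definition of $N$ and \eqref{eq:qk} we obtain
\[
  \delta_k\geq
  \begin{cases}
    w_k-q_{k-1}-q_k&\text{if $k$ is odd and active,}\\
    0&\text{if $k$ is odd and not active,}\\
    w_k&\text{if $k$ is even and active,}\\
    q_{k-1}+q_k&\text{if $k$ is even and not active.}
  \end{cases}
\]
In the sum of these bounds a term $-q_k$ survives only if both $k$ and $k+1$ are active. Since all $q_k$ are non-negative,
\[
  \sum_{k\geq0}\delta_k\geq\sum_{[i,j]}\Bigl(\sum_{k=i}^jw_k-\sum_{k=i}^{j-1}q_k\Bigr),
\]
where $[i,j]$ runs over the maximal intervals of active indices. These intervals are finite. Each summand is non-negative: trivially if $i=j$, by \eqref{eq:cover} if $1\leq i<j$, and by \eqref{eq:matroid} if $0=i<j$.
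\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:complete}]
Assume (i) and take a reduced model. It has rank $m_k$ in degree $k$, so $d:C_{k+1}\to C_k$ has rank $q_k$. The torsion of $H_k(C)$ is the torsion of the cokernel of this map, hence it is generated by at most $q_k$ elements. Together with Theorem~\ref{thm:necessary} this gives (ii). By Lemma~\ref{lem:pairing}, (ii) implies (iii).

Assume (iii). Let $Y$ be the free matroid on $E_0$ and $Y(r):=\{y\mid\pi(y)<r\}$. Given a cover $(W_1,\ldots,W_j)$, let $W_0$ be the set of elements strictly below some element of $P\setminus W_1$. Then $(W_0,\ldots,W_j)$ is a cover and $\rk Y(P\setminus W_1)=c_0(W_0)$, so \eqref{eq:matroid} holds. Lemma~\ref{lem:converse} yields a pairing.

On the free module spanned by all $E_k$ put $dx:=ay$ for each pair $(y,x)$, and $d:=0$ on the other generators. For $\theta_k$ of the $k$-pairs let $a$ run through the invariant factors of the torsion of $G_k$. For the remaining pairs let $a=1$. This is a model, so Proposition~\ref{prop:model} gives (i) and the last assertion.
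\end{proof}

\section{Simplicial complexes}
\label{sec:simplicial}

We first describe a way of building graded simplicial complexes, which is needed again in Section~\ref{sec:torsion}. Then we prove Theorem~\ref{thm:simplicial}.

\subsection{Attaching cells.}
\label{sec:cells}
Let $K$ be a simplicial complex and let $\pi:K\to P$ preserve order. The simplices of grade $\leq r$ and of grade $<r$ form subcomplexes $K_{\leq r}$ and $K_{<r}$. Given $k\geq1$ and a map $S^{k-1}\to|K_{\leq r}|$, take a simplicial approximation and glue its simplicial mapping cone to $K_{\leq r}$ (see \cite[Section 2.C]{Ha}). Give the new simplices the grade $r$. We call this \emph{attaching a $k$-cell of grade $r$}. The new simplices have dimension at most $k$, and $\pi$ still preserves order. Up to homotopy, the operation attaches a $k$-disc along the given map.

Start with finitely many graded vertices, among which every minimal grade occurs. Attach cells in the order of increasing dimension, each one to the part built from cells of lower dimension. The cellular chain complex is then $P$-filtered. By the standard argument for cellular homology, it computes $H(K)$ and its blocks compute the modules $H(K_{\leq r},K_{<r})=H(\pi^{-1}(r))$.

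Finally, for each $s<r$ choose a vertex $v$ of grade $\leq s$. Add a new vertex $v'$ and the edge $vv'$, both of grade $s$. Add a further vertex $v''$ and the edge $v'v''$, both of grade $r$. This changes none of the homology modules above and turns $\pi$ into a grading. By Lemma~\ref{lem:grading} we conclude that \emph{if the cellular chain complex is a model of $\cD$, then $\cD$ is realizable on $K$.}

\subsection{Proof of Theorem~\ref{thm:simplicial}.}
Suppose $\cD$ is realized on a simplicial complex $X$. Condition (iii) holds by Theorem~\ref{thm:complete}, and $H_0(X)$ is free.

A non-empty subcomplex has non-zero $H_0$. So a regular multivector is not a subcomplex, and every multivector has an outgoing arrow or a loop. Hence an arrow leaving $M_r$ extends to a walk from $M_r$ to some $M_s$ with $s<r$. For minimal $r$ there is no such arrow. Thus $M_r$ is a subcomplex and $c_0(r)\geq1$.

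To prove \eqref{eq:simplicial}, take the $Q$-filtered complex $C(X)$ from the proof of Proposition~\ref{prop:model} and reduce it over the field of fractions of $R$. In degree zero choose the basis of each block by completing a basis of its boundaries with vertices. Then $E_0$ consists of vertices. The augmentation of $C(X)$ descends to all the quotients taken in Lemma~\ref{lem:reduction}. Hence in the reduced complex the coefficients of $dx$ sum to zero for every $x\in E_1$.

Take the sets $S_k$ and the pairing from the proof of Theorem~\ref{thm:necessary}. Let $(W_1,\ldots,W_j)$ be a cover and $U:=P\setminus W_1$. For $x\in S_1$ with $\pi(x)\in U$, the chain $dx$ is supported in one component of $\Gamma(U)$ and has coefficient sum zero. These chains are independent, so there are at most $m_0-\gamma(U)$ of them. The other elements of $S_1$ lie over $W_1$, and they belong to no $k$-pair with $k\geq1$. Counting as in Lemma~\ref{lem:pairing}, we get
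\begin{equation}
\label{eq:forest}
  \sum_{k=0}^{j-1}q_k\leq m_0-\gamma(P\setminus W_1)+\sum_{k=1}^jc_k(W_k).
\end{equation}
Since $q_0=m_0-b_0$, this is \eqref{eq:simplicial}.

Conversely, assume the conditions of the theorem. Let $Y$ be the set of edges of the complete graph on $E_0$, with the forests as independent sets. Let $Y(r)$ be the edge set of $\Gamma(\{r\})$. Then $\rk Y(U)=m_0-\gamma(U)$, so \eqref{eq:matroid} coincides with \eqref{eq:forest}. Take the pairs, the set $S$ and the representing edges given by Lemma~\ref{lem:converse}.

Start from the vertex set $E_0$ and attach a $k$-cell of grade $\pi(x)$ for every $x\in E_k$, $k\geq1$, as follows.
\begin{itemize}
\item If $x\in S$, join the ends of its representing edge.
\item If $(y,x)$ is a pair, use a map of degree $a$ to the sphere formed by the cell $y$, with $a$ chosen as in the proof of Theorem~\ref{thm:complete}.
\item Otherwise, use a constant map to a vertex of grade $\leq\pi(x)$.
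\end{itemize}
The blocks of the cellular chain complex have zero differential. The cells of $S$ form a forest with $q_0$ edges, so $H_0$ is free of rank $b_0$. The homology in degree $k\geq1$ is $G_k$ by the choice of the numbers $a$. Hence we have a model, and Section~\ref{sec:cells} finishes the proof. \qed

\section{Torsion and undecidability}
\label{sec:torsion}

From now on $R=\ZZ$. We prove Theorem~\ref{thm:undecidable} in two steps: Morse data can express linear networks, and linear networks can express Diophantine equations.

\subsection{Networks.}
A \emph{network} $\cN$ consists of three finite sets: \emph{channels} $\Omega$, \emph{nodes} $Z$ and \emph{rules} $\Xi$, with $|\Xi|=|Z|-|\Omega|$. Every node $z$ has a \emph{range} $\Omega(z)\subset\Omega$, and every rule $x$ has a \emph{support} $Z(x)\subset Z$. Every channel $w$ has two distinguished nodes of range $\{w\}$, its \emph{source} $\sigma_w$ and its \emph{terminal} $\tau_w$. We write $e_w$ for the basis vectors of $\ZZ^\Omega$.

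A \emph{code} is a pair of homomorphisms $A:\ZZ^\Xi\to\ZZ^Z$ and $\Phi:\ZZ^Z\to\ZZ^\Omega$ such that $\Phi A=0$, each $Ax$ is supported in $Z(x)$, and each $\Phi z$ is supported in $\Omega(z)$. Thus a code assigns a vector to each node and a linear relation among these vectors to each rule. Let $A^\circ$ be the square matrix obtained from $A$ by deleting the rows of the sources. We call the code
\begin{itemize}
\item \emph{strong} if $\det A^\circ=\pm1$ and $\Phi\sigma_w=\Phi\tau_w=e_w$ for all $w$,
\item \emph{weak} if $\det A^\circ\neq0$, $\Phi\tau_w\neq0$ for all $w$, and the columns of $A$ are independent modulo every prime.
\end{itemize}

We associate with $\cN$ a Morse datum $\cD(\cN)$ with $G=0$. Its poset consists of the channels, nodes and rules, labelled $\ZZ[0]$, $\ZZ[1]$ and $\ZZ[2]$ respectively, and of two more elements $u_w,v_w$ for each channel, labelled $(\ZZ/2)[1]$ and $(\ZZ/3)[1]$. The order is generated by
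\[
  w<z\ \ (w\in\Omega(z)),\qquad z<x\ \ (z\in Z(x)),\qquad \sigma_w<u_w,\qquad \tau_w<v_w.
\]

\begin{lem}
\label{lem:network}
If $\cN$ has a strong code, then $\cD(\cN)$ has a model. If $\cD(\cN)$ has a model, then the differential of a reduced model gives a weak code.
\end{lem}
\begin{proof}
Let $(A,\Phi)$ be a strong code and let $F$ be the complex
\[
  \ZZ^\Xi\xrightarrow{\ A\ }\ZZ^Z\xrightarrow{\ 6\Phi\ }\ZZ^\Omega
\]
in degrees $2,1,0$. Since $\det A^\circ=\pm1$, the map $A$ is injective and $\ZZ^Z$ is the direct sum of its image and the span of the sources. The map $\Phi$ sends the latter isomorphically onto $\ZZ^\Omega$. Hence $H(F)=(\ZZ/6)^\Omega[0]$. Adjoin generators $u_w^+,v_w^+$ of degree two and $u_w^-,v_w^-$ of degree one, with
\[
  du_w^+=2u_w^-+\sigma_w,\quad du_w^-=-3e_w,\qquad
  dv_w^+=3v_w^-+\tau_w,\quad dv_w^-=-2e_w.
\]
We obtain a $P$-filtered complex $C$ with the required blocks. We have $H(C/F)=(\ZZ/2\oplus\ZZ/3)^\Omega[1]$, and the connecting homomorphism to $H(F)$ is an isomorphism. So $C$ is acyclic.

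Conversely, let $C$ be a reduced model. It has the same basis as the complex above. The order forces
\[
  dx=Ax,\quad dz=\Phi z,\quad du_w^+=2u_w^-+\alpha_w\sigma_w,\quad dv_w^+=3v_w^-+\beta_w\tau_w
\]
for some code $(A,\Phi)$ and integers $\alpha_w,\beta_w$. Being free and acyclic, $C$ is acyclic modulo every prime. As $C_3=0$, the map $d:C_2\to C_1$ is injective modulo every prime. In particular so is $A$.

Modulo $2$ the vectors $Ax$ and $\alpha_w\sigma_w$ are jointly independent. Hence all $\alpha_w$ are odd and $\det A^\circ$ is odd.

Modulo $3$ no boundary involves $v_w^-$, so $v_w^-$ is not a cycle. Thus $dv_w^-\neq0$, and the equation $0=d^2v_w^+=3\,dv_w^-+\beta_w\Phi\tau_w$ gives $\Phi\tau_w\neq0$.
\end{proof}

\subsection{The network of a Diophantine equation.}
Let $f\in\ZZ[\xi_1,\ldots,\xi_n]$. Write the equation $f=0$ as an equality of two non-zero polynomials with non-negative coefficients, and introduce unknowns for the intermediate results in their evaluation. This produces a finite system $\Sigma$ in unknowns $\xi_0,\ldots,\xi_N$, consisting of equations
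\[
  \xi_i+\xi_j=\xi_k\qquad\text{and}\qquad\xi_i\xi_j=\xi_k .
\]
Here $\xi_0$ stands for the constant $1$, and the final equality is written as a multiplication by $\xi_0$. We reserve the unknowns $\xi_{n+i}$ for the additional equations $\xi_i+\xi_0=\xi_{n+i}$, $1\leq i\leq n$. Every integer zero of $f$ extends to an integer solution of $\Sigma$ with $\xi_0=1$. Every rational solution of $\Sigma$ with $\xi_0=1$ restricts to a zero of $f$.

The network will contain the following nodes, called \emph{points}. There is one point $\ps$ for each addition and one point $\pmu$ for each multiplication in $\Sigma$.
\[
\begin{array}{l|l|l|l}
\text{point}&\text{intended vector}&\text{range}&\text{marked channels}\\ \hline
\pc&e_1-e_2&\{1,2\}&1,2\\
\pa_0&e_0+e_1&\{0,1\}&0,1\\
\pa_i\ \ (1\leq i\leq N)&e_0+\xi_ie_1&\{0,1\}&0\\
\pb_i\ \ (0\leq i\leq N)&e_0+\xi_ie_2&\{0,2\}&0\\
\ps\ \text{ for }\xi_i+\xi_j=\xi_k&e_0+\xi_ie_1+\xi_je_2&\{0,1,2\}&0\\
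\pmu\ \text{ for }\xi_i\xi_j=\xi_k&\xi_je_1-e_2&\{1,2\}&2
\end{array}
\]
It will also contain nodes $\pg_i,\ph_i$ for $1\leq i\leq n$, of range $\{0,1\}$, with intended vectors $e_0+\xi_ie_1$ and $e_0+(\xi_i+1)e_1$.

Let $\Lambda$ be the following list of formal \emph{constraints}:
\begin{align}
 &\pb_i\in\langle\pa_i,\pc\rangle&&\text{for }0\leq i\leq N,\label{eq:c1}\\
 &\ps\in\langle\pa_i,\sigma_2\rangle,\ \ \ps\in\langle\pb_j,\sigma_1\rangle,\ \ \ps\in\langle\pa_k,\pc\rangle&&\text{for }\xi_i+\xi_j=\xi_k,\label{eq:c2}\\
 &\pmu\in\langle\pa_j,\pb_0\rangle,\ \ \pa_k\in\langle\pb_i,\pmu\rangle&&\text{for }\xi_i\xi_j=\xi_k,\label{eq:c3}\\
 &\pa_i\in\langle\pg_i\rangle,\ \ \pa_{n+i}\in\langle\ph_i\rangle&&\text{for }1\leq i\leq n.\label{eq:c4}
\end{align}
Each has the form $z\in\langle T\rangle$, where $z$ is a point and $T$ is a set of nodes with ranges in $\{0,1,2\}$. It is meant to say that the vector of $z$ lies in the span of the vectors of $T$. Let $\Lambda_z$ be the set of constraints with $z$ on the left.

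We now define the network $\cN_f$. Its channels are $\Omega:=\{0,1,2\}\sqcup\Lambda$. To \emph{create} a node from a set of existing nodes, its \emph{inputs}, means to add this node together with one rule, supported on the node and its inputs. We begin with the sources and no rules. At each moment each of the channels $w=0,1,2$ has a \emph{carrier}, a node of range $\{w\}$. Initially it is $\sigma_w$.

\emph{Step 1.} Treat the points $z$ one after another, as follows.
\begin{itemize}
\item Create a node $z^\sharp$ of range $\Omega(z)\cup\Lambda_z$ from the carriers of the channels in $\Omega(z)$ and the sources $\sigma_\lambda$, $\lambda\in\Lambda_z$.
\item Create $z$ from $z^\sharp$ and the sources $\sigma_\lambda$, $\lambda\in\Lambda_z$.
\item For each marked channel $w$ of $z$, create a new carrier of $w$ from $z$ and the sources of the channels in $\Omega(z)\setminus\{w\}$.
\end{itemize}

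\emph{Step 2.} For $i=1,\ldots,n$ in turn, let $y_0,y_1$ be the carriers of the channels $0,1$. Create $\pg_i$ and $\ph_i$, each from $y_0,y_1$. Then add new carriers $y_0',y_1'$ of these channels and two rules, with supports $\{\pg_i,y_0',y_1'\}$ and $\{\ph_i,y_0',y_1'\}$.

\emph{Step 3.} For $w=0,1,2$ let $\tau_w$ be the last carrier of $w$. For each constraint $\lambda=(z\in\langle T\rangle)$ create the terminal $\tau_\lambda$ from $z^\sharp$, the nodes in $T$, and the sources $\sigma_{\lambda'}$ with $\lambda'\in\Lambda_z\setminus\{\lambda\}$.

There are as many rules as nodes other than the sources. List both in the order of their appearance. Then for every code the matrix $A^\circ$ is block triangular. It has one diagonal $1\times1$ block for each created node and one diagonal $2\times2$ block for each pair $y_0',y_1'$.

\begin{lem}
\label{lem:strong}
If $f$ has an integer zero, then $\cN_f$ has a strong code.
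\end{lem}
\begin{proof}
Take an integer solution of $\Sigma$ with $\xi_0=1$. Let $\Phi$ send the source, the carriers and the terminal of each channel $w$ to $e_w$. Let it send the points and $\pg_i,\ph_i$ to their intended vectors, and put $\Phi z^\sharp:=\Phi z+\sum_{\lambda\in\Lambda_z}e_\lambda$. The constraints hold with integer coefficients, because the intended vectors satisfy
\begin{gather*}
 \pb_i=\pa_i-\xi_i\pc,\qquad \ps=\pa_i+\xi_je_2=\pb_j+\xi_ie_1=\pa_k-\xi_j\pc,\\
 \pmu=\pa_j-\pb_0,\qquad \pa_k=\pb_i+\xi_i\pmu,\qquad \pa_i=\pg_i,\qquad \pa_{n+i}=\ph_i.
\end{gather*}
Moreover, all marked coordinates are $\pm1$. Hence the vector of every created node is an integer combination of the vectors of its inputs. Take this relation, with coefficient $1$ at the created node, as the corresponding column of $A$.

For the two remaining rules of each round of Step 2 take the columns
\[
  \pg_i-y_0'-\xi_iy_1',\qquad \ph_i-y_0'-(\xi_i+1)y_1'.
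\]
Their diagonal block has determinant $\pm1$. Thus $\det A^\circ=\pm1$.
\end{proof}

\begin{lem}
\label{lem:weak}
If $\cN_f$ has a weak code, then $f$ has an integer zero.
\end{lem}
\begin{proof}
Write $\bar z:=\Phi z\in\QQ^\Omega$. All spans below are taken over $\QQ$. Since $\det A^\circ\neq0$, every diagonal block is non-singular. As $\Phi A=0$, the vector of each created node lies in the span of the vectors of its inputs. Likewise, in Step 2 the vectors $\bar y_0',\bar y_1'$ lie in the span of $\bar\pg_i,\bar\ph_i$.

We claim that all carriers have non-zero vectors and that all marked coordinates are non-zero. The last carriers are terminals, so their vectors are non-zero. We go backwards through the construction. In a round of Step 2, the vectors $\bar y_0',\bar y_1'$ are independent and lie in the span of $\bar y_0,\bar y_1$. Hence $\bar y_0,\bar y_1\neq0$. In Step 1, let $w$ be a marked channel of $z$. Among the inputs of the new carrier of $w$, only $z$ has $w$ in its range. The same holds for $z^\sharp$ among the inputs of $z$, and for the old carrier of $w$ among the inputs of $z^\sharp$. So the $w$-coordinates of all three are non-zero. This proves the claim.

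Next we show that the constraints hold. Let $\pr$ be the projection to the coordinates $0,1,2$ and let $\lambda=(z\in\langle T\rangle)$. The only input of $\tau_\lambda$ with $\lambda$ in its range is $z^\sharp$. Since $\bar\tau_\lambda\neq0$, the vector $\bar z^\sharp$ has a non-zero coefficient in the expression of $\bar\tau_\lambda$ through the inputs. Applying $\pr$ to this expression shows that $\pr\bar z^\sharp$ lies in the span of the vectors of $T$. Applying $\pr$ to the expression of $\bar z$ shows that $\bar z$ is a multiple of $\pr\bar z^\sharp$. So $\lambda$ holds.

We write $\sim$ for equality up to a non-zero rational factor. After rescaling the coordinates $1$ and $2$ we may assume that $\bar\pa_0\sim e_0+e_1$ and $\bar\pc\sim e_1-e_2$. Define $\xi_i\in\QQ$ by $\bar\pa_i\sim e_0+\xi_ie_1$, so that $\xi_0=1$. Then \eqref{eq:c1} gives $\bar\pb_i\sim e_0+\xi_ie_2$. The first two constraints in \eqref{eq:c2} give $\bar\ps\sim e_0+\xi_ie_1+\xi_je_2$, and the third gives $\xi_i+\xi_j=\xi_k$. The first constraint in \eqref{eq:c3} gives $\bar\pmu\sim\xi_je_1-e_2$, and the second gives $\xi_i\xi_j=\xi_k$. Therefore $\xi$ solves $\Sigma$ and $f(\xi_1,\ldots,\xi_n)=0$.

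It remains to prove that $\xi_i\in\ZZ$ for $1\leq i\leq n$. By \eqref{eq:c4} we have $\bar\pg_i\sim e_0+\xi_ie_1$ and $\bar\ph_i\sim e_0+(\xi_i+1)e_1$. Consider the four columns of $A$ which belong to the $i$th round of Step 2. Each of them is a non-zero relation among three vectors spanning a plane, so it is determined up to a factor. Hence they arise from the columns
\begin{align*}
 &\pg_i-y_0-\xi_iy_1, &&\ph_i-y_0-(\xi_i+1)y_1,\\
 &\pg_i-y_0'-\xi_iy_1', &&\ph_i-y_0'-(\xi_i+1)y_1'
\end{align*}
by multiplying rows and columns by non-zero rational numbers.

Suppose a prime $\ell$ divides the denominator of $\xi_i$. Divide the rows $y_1$ and $y_1'$ of the displayed columns by $\xi_i$, and call the resulting $6\times4$ matrix $M$. All non-zero entries of $M$ are units in the localization $\ZZ_{(\ell)}$. The first column minus the second, minus the third, plus the fourth equals $\xi_i^{-1}(y_1-y_1')$, which vanishes modulo $\ell$. So all $4\times4$ minors of $M$ lie in $\ell\ZZ_{(\ell)}$.

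A non-zero $4\times4$ minor of our four columns of $A$ equals the corresponding minor of $M$ times a product $\delta$ of scaling factors. Take a non-zero term in the expansion of this minor of $A$. It is an integer, and it equals $\delta$ times a unit of $\ZZ_{(\ell)}$. Hence $\delta\in\ZZ_{(\ell)}$, and the minor is divisible by $\ell$. Thus the four columns are dependent modulo $\ell$, contrary to the definition of a weak code.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:undecidable}.}
The datum $\cD_f:=\cD(\cN_f)$ is computable from $f$ and has the form required in (i). By Lemmas~\ref{lem:network}, \ref{lem:strong} and~\ref{lem:weak} it has a model if and only if $f$ has an integer zero. Proposition~\ref{prop:model} and Theorem~\ref{thm:h10} give (i).

To prove (ii), raise the degrees of all labels of $\cD_f$ by two. Add a least element labelled $\ZZ[0]$ and a greatest element labelled $\ZZ[D]$. We show that the resulting labelled poset occurs on a triangulation of $S^D$ if and only if $\cD_f$ has a model.

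If it occurs, take a reduced model. Apart from one generator in degree $0$ and one in degree $D$, it is concentrated in degrees $2,3,4$. The part in these three degrees is therefore acyclic. After lowering the degrees by two it is a model of $\cD_f$.

Conversely, take a reduced model $C$ of $\cD_f$ and raise its degrees by two. We realize it as in Section~\ref{sec:cells}, starting from one vertex of the least grade. Attach a $2$-cell by the constant map for each generator of degree two. For a grade $r$, let $K^2$ and $K^3$ denote the parts of $K_{\leq r}$ built from cells of dimension at most two and at most three.

The complex $K^2$ is homotopy equivalent to a wedge of $2$-spheres, so $\pi_2(K^2)\cong H_2(K^2)$. Hence for each generator $x$ of degree three and grade $r$ we can attach a cell with cellular boundary $dx$. Now let $x$ have degree four and grade $r$. The relative Hurewicz theorem gives
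\[
  dx\in H_3(K^3,K^2)\cong\pi_3(K^3,K^2).
\]
The boundary of this class in $\pi_2(K^2)\cong H_2(K^2)$ is $d^2x=0$. So the class comes from $\pi_3(K^3)$, and we can attach a $4$-cell with cellular boundary $dx$. After the last step of Section~\ref{sec:cells} we have a graded simplicial complex $K$ of dimension at most four with the homology of a point. It realizes all the labels except the greatest one.

Since $D\geq9$, the complex $K$ embeds linearly in $\mathbb{R}^D$ by general position. Hence some triangulation of $S^D$ contains a subdivision of $K$ as a subcomplex (see \cite[Chapter 2]{RoSa}). Give each simplex of the subdivision the grade of the smallest simplex of $K$ which contains it, and give all other simplices the greatest grade. Every simplex is a face of a $D$-simplex, so this is a grading. The greatest fibre has homology $H(S^D,|K|)\cong\ZZ[D]$. Lemma~\ref{lem:grading} completes the proof. \qed

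\begin{proof}[Proof of Corollary~\ref{cor:nolist}]
Suppose every non-realizable datum fails some test. Given a datum, search simultaneously for a model and for a failed test. Exactly one search succeeds, and this decides realizability, contrary to Theorem~\ref{thm:undecidable}.
\end{proof}

\section{Extensions}
\label{sec:extensions}

The results also settle the realization problem in the setting of \cite{LKMW}. There $X$ is a finite $T_0$ space, that is, a finite poset, and the homology of a convex set $A$ is the singular homology $H(\cl A,\cl A\setminus A)$.

Let $\cK(X)$ be the simplicial complex of non-empty chains in $X$, and let $\tilde A$ be the set of chains whose largest element lies in $A$. If $A$ is convex, then $\tilde A$ is proper and
\[
  C(\tilde A)=C(\cK(\cl A))/C(\cK(\cl A\setminus A)).
\]
By McCord's theorem \cite{Mc} this complex computes $H(\cl A,\cl A\setminus A)$. Moreover, $\tilde V'$ meets $\cl\tilde V$ exactly when $V'$ meets $\cl V$. So $V\mapsto\tilde V$ turns a multivector field on $X$ into one on $\cK(X)$ with the same walks, and it carries a Morse decomposition to one with the same Conley-Morse graph. Conversely, the face poset of a simplicial complex is a finite $T_0$ space with the same homology of proper sets.

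Thus a datum is realizable on a finite $T_0$ space if and only if it is realizable on a simplicial complex. In particular, Theorem~\ref{thm:necessary} strengthens the Morse equation of \cite{LKMW}, and Theorem~\ref{thm:simplicial} gives the complete relations in that setting.

\section{Conclusions and future research}
\label{sec:conclu}

With field coefficients, the strong Morse inequalities and the cover inequalities express everything that the homology of a Lefschetz complex implies about a Conley-Morse graph. For free integral Conley indices only Pitcher's inequalities have to be added. For general integral Conley indices no effective description exists.

Some questions remain open. Our undecidability proof needs torsion at two different primes, and we do not know whether realizability is decidable when only one prime occurs. The dimension nine in Theorem~\ref{thm:undecidable} comes from general position, and we have not tried to lower it. Finally, Theorems~\ref{thm:complete} and~\ref{thm:simplicial} prescribe only the homology of the phase space. It would be interesting to find the additional relations imposed by a fixed homotopy type or a fixed manifold.

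\begin{thebibliography}{99}

\bibitem{BMR} M.~A. Bertolim, M.~P. Mello, K.~A. de Rezende, Poincar\'e-Hopf inequalities, \emph{Trans. Amer. Math. Soc.} 357 (2005), 4091--4129.

\bibitem{Co} C. Conley, \emph{Isolated Invariant Sets and the Morse Index}, CBMS Regional Conference Series in Mathematics 38, Amer. Math. Soc., 1978.

\bibitem{CZ} C. Conley, E. Zehnder, Morse-type index theory for flows and periodic solutions for Hamiltonian equations, \emph{Comm. Pure Appl. Math.} 37 (1984), 207--253.

\bibitem{DFZ} R. Dougherty, C. Freiling, K. Zeger, Linear network codes and systems of polynomial equations, \emph{IEEE Trans. Inform. Theory} 54 (2008), 2303--2316.

\bibitem{Du} A.~M. Duval, A combinatorial decomposition of simplicial complexes, \emph{Israel J. Math.} 87 (1994), 77--87.

\bibitem{Fo98a} R. Forman, Morse theory for cell complexes, \emph{Adv. Math.} 134 (1998), 90--145.

\bibitem{Fo98b} R. Forman, Combinatorial vector fields and dynamical systems, \emph{Math. Z.} 228 (1998), 629--681.

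\bibitem{Fr} R. Franzosa, The connection matrix theory for Morse decompositions, \emph{Trans. Amer. Math. Soc.} 311 (1989), 561--592.

\bibitem{HMS} S. Harker, K. Mischaikow, K. Spendlove, A computational framework for connection matrix theory, \emph{J. Appl. Comput. Topol.} 5 (2021), 459--529.

\bibitem{Ha} A. Hatcher, \emph{Algebraic Topology}, Cambridge University Press, 2002.

\bibitem{LKMW} M. Lipi\'nski, J. Kubica, M. Mrozek, T. Wanner, Conley-Morse-Forman theory for generalized combinatorial multivector fields on finite topological spaces, \emph{J. Appl. Comput. Topol.} 7 (2023), 139--184; arXiv:1911.12698.

\bibitem{Ma} Yu. Matiyasevich, \emph{Hilbert's Tenth Problem}, MIT Press, 1993.

\bibitem{Mc} M.~C. McCord, Singular homology groups and homotopy groups of finite topological spaces, \emph{Duke Math. J.} 33 (1966), 465--474.

\bibitem{Mr} M. Mrozek, Conley-Morse-Forman theory for combinatorial multivector fields on Lefschetz complexes, \emph{Found. Comput. Math.} 17 (2017), 1585--1633; arXiv:1506.00018.

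\bibitem{MW} M. Mrozek, T. Wanner, \emph{Connection Matrices in Combinatorial Topological Dynamics}, Springer, 2025; arXiv:2103.04269.

\bibitem{OA} OpenAI, Hilbert's tenth problem over the rational numbers, preprint, 2026, github.com/openai/math.

\bibitem{Pi} E. Pitcher, Inequalities of critical point theory, \emph{Bull. Amer. Math. Soc.} 64 (1958), 1--30.

\bibitem{Ra} R. Rado, A theorem on independence relations, \emph{Quart. J. Math. Oxford} 13 (1942), 83--89.

\bibitem{RS} J.~W. Robbin, D.~A. Salamon, Lyapunov maps, simplicial complexes and the Stone functor, \emph{Ergodic Theory Dynam. Systems} 12 (1992), 153--183.

\bibitem{RoSa} C.~P. Rourke, B.~J. Sanderson, \emph{Introduction to Piecewise-Linear Topology}, Springer, 1972.

\bibitem{Sk} E. Sk\"oldberg, Morse theory from an algebraic viewpoint, \emph{Trans. Amer. Math. Soc.} 358 (2006), 115--129.

\bibitem{SV} K. Spendlove, R. Vandervorst, Graded differential groups, Cartan-Eilenberg systems and conjectures in Conley index theory, arXiv:2406.19977.

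\bibitem{St} R.~P. Stanley, A combinatorial decomposition of acyclic simplicial complexes, \emph{Discrete Math.} 120 (1993), 175--182.

\bibitem{TW} J. Thorpe, T. Wanner, Global dynamics via multivector fields on Lefschetz complexes, arXiv:2612.08978.

\bibitem{TYP} \'A. Torras-Casas, K.~M. Yim, U. Pennig, Computing connection matrices of Conley complexes via algebraic Morse theory, arXiv:2503.09301.

\end{thebibliography}

\end{document}
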